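\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Strongly damped wave equation]{Strongly damped wave equation with supercritical nonlinearities: the sharp threshold for well-posedness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35L71, 35A02, 35B33}
\keywords{wave equation, strong damping, critical exponent, non-uniqueness}

\begin{abstract}
We consider the three dimensional strongly damped wave equation with a damping term of growth $q$ and a defocusing source term of growth $p>q$. We prove that the problem is well posed in the energy space if $\frac2p+\frac3q\ge1$, and that this condition is sharp. When it fails, the equation with power nonlinearities has a continuum of weak solutions for a dense set of initial data. This happens in every smooth bounded domain and for every external force, including zero. All these solutions are continuous in the energy space and satisfy the energy equality.
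\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the equation
\begin{equation}\label{eq}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h
\end{equation}
in a bounded domain of $\R^3$. Such equations describe viscoelastic media and heat conduction of type III (see \cite{DP1,KZ1}). Their long-time dynamics is studied through the solution semigroup in the energy space, so a basic question is how fast $f$ and $g$ may grow for this semigroup to exist.

For $f=0$, strong solutions were constructed in \cite{We}. Energy solutions and their attractors were studied in \cite{CC,PS,PZ} for sources of quintic growth. This growth was regarded as critical until Kalantarov and Zelik \cite{KZ1} proved well-posedness for every polynomial growth. For $g=0$, monotonicity gives uniqueness however fast $f$ grows. Thus neither nonlinearity has a critical exponent by itself. With both present, Dell'Oro and Pata \cite{DP1,DP2} reached quintic growth for $f$ and $g$, and Khanmamedov \cite{Kh} reached exponential growth in two dimensions for bounded initial displacements. For supercritical $f$ and $g$, Yang and Liu \cite{YL} worked without uniqueness and obtained an attractor for a subclass of the weak solutions.

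The obstacle is that the monotonicity of $f$ is used by testing with the difference of two velocities, and that of $g$ by testing with the difference of two displacements. A similar conflict for displacement dependent damping was pointed out in \cite{KZ2}, where the existence of critical exponents was raised as an open problem. As far as we know, the range of well-posedness of \eqref{eq} has not been determined, and no example of non-uniqueness has been given.

Our goal is to settle this question whenever the source grows faster than the damping. For $f(s)=|s|^{q-1}s$, $g(s)=|s|^{p-1}s$ and $q<p$, we show that \eqref{eq} is well posed in the energy space if and only if
\[
\frac2p+\frac3q\ge1 .
\]

For uniqueness we test with the displacement, as in \cite{KZ1}, and control the damping term by a dual heat equation in which the damping is an absorption potential. For non-uniqueness we follow the idea of Jia and \v Sver\'ak \cite{JS} that an unstable self-similar solution produces several solutions with the same data. That idea was realized with a specially designed singular force in \cite{Vi,ABC}, and without force for the focusing heat equation in \cite{GHLL}. We first construct a forced, unstable, discretely self-similar solution of the principal part of \eqref{eq}. We then dispense with the force by placing many thin spikes in the initial displacement. As the spikes relax, they exert almost exactly the required force. This step is reminiscent of homogenization with dilute inclusions \cite{CM}. Different multiscale constructions give non-uniqueness for the unforced Navier--Stokes equations \cite{CP,HQSZ}.

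Section 2 contains the statements. Section 3 proves the energy equality and well-posedness. In Section 4 we construct the unstable solution and the spikes, and in Section 5 we prove non-uniqueness. Three auxiliary lemmas are proved in the appendix.

\section{Statement of the problem and results}

Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary and let $h\in L^2(\Omega)$. We study the problem
\begin{equation}\label{P}
\begin{cases}
w_{tt}-\Delta w_t+f(w_t)-\Delta w+g(w)=h(x)&\text{in }(0,\infty)\times\Omega,\\
w=0&\text{on }(0,\infty)\times\partial\Omega,\\
w(0)=w_0,\quad w_t(0)=w_1&\text{in }\Omega,
\end{cases}
\end{equation}
under the following conditions, in which $1\le q\le p$ and $c,C>0$:
\begin{align}
&f\in C^1(\R),\quad f(0)=0,\quad c|s|^{q-1}-C\le f'(s)\le C(1+|s|^{q-1}),\label{f}\\
&g\in C^1(\R),\quad g(0)=0,\quad c|s|^{p-1}-C\le g'(s)\le C(1+|s|^{p-1}).\label{g}
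\end{align}
We write $A=-\Delta$, $Q_T=(0,T)\times\Omega$ and $G(s)=\int_0^sg$. The norm of $L^r$ is $\|\cdot\|_r$, and the norm and inner product of $L^2$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. The energy space and the energy are
\begin{gather*}
\mathcal H=(H_0^1(\Omega)\cap L^{p+1}(\Omega))\times L^2(\Omega),\\
E(t)=\tfrac12\|w_t\|^2+\tfrac12\|\nabla w\|^2+\int_\Omega G(w)\,dx-\langle h,w\rangle .
\end{gather*}

\begin{definition}\label{def}
A weak solution of \eqref{P} is a function $w$ such that $(w,w_t):[0,\infty)\to\mathcal H$ is weakly continuous and equals $(w_0,w_1)$ at $t=0$,
\[
w_t\in L^2(0,T;H_0^1(\Omega))\cap L^{q+1}(Q_T)\quad\text{for all }T>0,
\]
and the equation holds in the sense of distributions.
\end{definition}

We begin with the positive result.

\begin{theorem}\label{T1}
Let \eqref{f}--\eqref{g} hold with $1\le q\le p$. For every $(w_0,w_1)\in\mathcal H$ the problem \eqref{P} has a weak solution. Every weak solution satisfies $(w,w_t)\in C([0,\infty);\mathcal H)$ and
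\begin{equation}\label{EE}
E(t)+\int_s^t\big(\|\nabla w_t\|^2+\langle f(w_t),w_t\rangle\big)=E(s),\qquad0\le s\le t.
\end{equation}
If, in addition,
\begin{equation}\label{line}
\frac2p+\frac3q\ge1,
\end{equation}
then the weak solution is unique, and the map $(w_0,w_1)\mapsto(w,w_t)$ is continuous from $\mathcal H$ to $C([0,T];\mathcal H)$ for every $T$.
\end{theorem}

So under \eqref{line} the problem generates a continuous semigroup in $\mathcal H$. Our main result is that \eqref{line} is also necessary.

\begin{theorem}\label{T2}
Let $f(s)=|s|^{q-1}s$ and $g(s)=|s|^{p-1}s$, where
\begin{equation}\label{super}
1\le q<p,\qquad\frac2p+\frac3q<1 .
\end{equation}
Then, for every $\Omega$ and $h$ as above, there is a dense set of data $(w_0,w_1)\in\mathcal H$ for which \eqref{P} has a continuum of weak solutions. These data can be chosen continuous outside one prescribed point of $\Omega$.
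\end{theorem}

In particular, cubic damping is the strongest power damping that allows sources of every growth $p>q$. For $f(s)=s^5$, uniqueness fails as soon as $p>5$, so the quintic growth of the source in \cite{DP2} cannot be increased. For example, uniqueness fails for
\[
w_{tt}-\Delta w_t+w_t^5-\Delta w+w^7=0 .
\]
By Theorem \ref{T1}, neither the energy equality nor strong continuity restores it. We do not treat uniqueness in the range $q\ge p>5$.

\section{Well-posedness}

Galerkin's method and the multiplier $w_t$ give a weak solution in the usual way. We recall the passage to the limit, since it will be used twice more. Let $w^n$ be solutions that are bounded, for each $T$, in the spaces of Definition \ref{def}. Then $w^n_{tt}$ is bounded in $L^{(q+1)/q}(0,T;H^{-2})$. By \cite{Si}, along a subsequence $w^n$ and $w^n_t$ converge in $L^2(Q_T)$ and a.e. Hence the nonlinear terms converge weakly, the limit $w$ is a weak solution, and
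\begin{equation}\label{comp}
(w^n(t_n),w^n_t(t_n))\rightharpoonup(w(t),w_t(t))\ \text{ in }\mathcal H\quad\text{whenever }t_n\to t.
\end{equation}

In the proofs of the next two lemmas we add $C_0s$ to $f$ and $g$, so that both become nondecreasing. The right-hand side of the equation is then $\tilde h=h+C_0(w+w_t)$. Since $q\le p$, mollification in time shows that the equation may be tested by any function in $W^{1,2}(0,T;H_0^1)\cap L^{p+1}(Q_T)$, the term $w_{tt}$ being integrated by parts.

We use three standard facts on the Dirichlet heat equation. The first is maximal $L^r(L^s)$ regularity for $1<r,s<\infty$ (see \cite{HP}). The second concerns $\mathcal KF(t)=\int_0^te^{-(t-s)A}F(s)\,ds$. The norms of $e^{-tA}$ from $L^1$ to $L^2$ and to $L^{6/5}$ are at most $Ct^{-3/4}$ and $Ct^{-1/4}$. Hence $\mathcal K$ maps $L^\infty(0,T;L^1)$ into $C([0,T];L^2)$, and
\begin{equation}\label{heat}
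\|\mathcal KF\|_{L^2(Q_T)}+\|\mathcal KF\|_{L^\infty(0,T;L^{6/5})}\le CT^{1/4}\|F\|_{L^2(0,T;L^1)} .
\end{equation}
The third is Kato's inequality. Let $\varphi\in L^2(0,T;H_0^1)$, $\varphi(0)\in L^2$ and $F=\varphi_t+A\varphi\in L^1(Q_T)$. Then $\varphi\in C([0,T];L^1)$. If $0\le a\in L^\infty(Q_T)$ and $F\sgn\varphi+a|\varphi|\le F_1\in L^1(Q_T)$, then
\begin{equation}\label{kato}
|\varphi|\le y,\quad\text{where}\quad y_t+Ay+ay=F_1,\quad y(0)=|\varphi(0)|.
\end{equation}

\begin{lemma}\label{L31}
Every weak solution satisfies \eqref{EE}, and $(w,w_t)\in C([0,\infty);\mathcal H)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Clearly $w\in C([0,T];H_0^1)$. Following \cite{Kh}, put $\varphi=w+w_t$. Then
\[
\varphi_t+A\varphi=\tilde h+w_t-g(w)-f(w_t).
\]
By monotonicity, $-f(w_t)\sgn\varphi\le|f(-w)|\in L^\infty(0,T;L^1)$. So, by \eqref{kato}, $|\varphi|$ has a majorant in $C([0,T];L^2)$. As $\varphi\in C([0,T];L^1)$, Vitali's theorem gives $w_t\in C([0,T];L^2)$.

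\emph{Step 2.} By translation in time it suffices to work on $[0,T]$, with $T$ small in terms of a local bound for $\|w\|_{p+1}$. Write $\delta\psi=\psi(\cdot+\varepsilon)-\psi$, and put
\[
u=\delta w,\qquad bu=\delta g(w),\qquad Y^2=\iint_{Q_T}bu^2,
\]
where $b\ge0$ is bounded in $L^\infty(0,T;L^1)$. As $\varepsilon\searrow0$, we have $\sup_t\|\nabla u\|^2=o(\varepsilon)$, and $u/\varepsilon\to w_t$ both in $C([0,T];L^2)$ and in $V=L^2(0,T;H_0^1)\cap L^{q+1}(Q_T)$. Testing the equation for $u$ by $u$ therefore gives
\[
Y^2=\|u_t\|^2_{L^2(Q_T)}+o(\varepsilon).
\]
Split $w_t=v_1+v_2$ with $v_2=-\mathcal Kg(w)$. The function $v_1\in C([0,T];L^2)$ solves the heat equation with right-hand side $\tilde h-Aw-f(w_t)$, so $v_{1t}\in V^*$ by maximal regularity. Integration by parts in time gives $\iint(\delta v_1)u_t=o(\varepsilon)$. Moreover,
\[
\delta v_2=e^{-tA}v_2(\varepsilon)-\mathcal K(bu),\qquad\|e^{-tA}v_2(\varepsilon)\|\le C\min\{\varepsilon^{1/4},\varepsilon t^{-3/4}\}.
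\]
By \eqref{heat}, $\|u_t\|^2_{L^2(Q_T)}\le CT^{1/2}Y^2+o(\varepsilon)$. For small $T$, both $Y^2$ and $\|u_t\|^2_{L^2(Q_T)}$ are thus $o(\varepsilon)$.

Now test the equation for $w$ by $u/\varepsilon$ on $(s,t)$, and use
\[
2w_tu_t=\delta(w_t^2)-u_t^2,\qquad0\le\delta G(w)-g(w)u\le bu^2 .
\]
We obtain \eqref{EE} whenever $s$ and $t$ are Lebesgue points of $\int_\Omega G(w)$.

\emph{Step 3.} It follows that $\int_\Omega G(w)$ agrees a.e.\ with a continuous function $\Gamma$. By Fatou's lemma, $\int_\Omega G(w(s))\le\Gamma(s)$ for all $s$. Testing by $w-w(s)$ on $(s,s+\varepsilon)$ and using convexity and Step 1, we find
\begin{multline*}
\int_s^{s+\varepsilon}\!\!\int_\Omega\big(G(w)-G(w(s))\big)\\
\le\int_s^{s+\varepsilon}\|w_t\|^2-\langle w_t(s+\varepsilon),w(s+\varepsilon)-w(s)\rangle+o(\varepsilon)=o(\varepsilon).
\end{multline*}
Hence $\int_\Omega G(w(s))=\Gamma(s)$ for all $s$, which gives \eqref{EE}. Since $G(s)\ge c|s|^{p+1}$, Vitali's theorem gives the continuity of $w$ in $L^{p+1}$.
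\end{proof}

\begin{lemma}\label{L32}
If \eqref{line} holds, the weak solution is unique.
\end{lemma}

\begin{proof}
Let $w,\tilde w$ have the same data. It suffices to show that they agree on a short interval $[0,T]$. The functions $u=w-\tilde w$ and $v=u_t$ satisfy
\begin{equation}\label{diff}
v_t+Av+av+bu=-Au+C_0(u+v),
\end{equation}
where $0\le a\le C(1+|w_t|+|\tilde w_t|)^{q-1}$ and $0\le b\le C(1+|w|+|\tilde w|)^{p-1}$. Put
\[
r=\max\Big\{\frac32,\frac{2p-1}{p+1}\Big\}<2,\qquad X=\sup_{[0,T]}\|\nabla u\|,\qquad Y^2=\iint_{Q_T}bu^2 .
\]
From \eqref{line} and $q\le p$ we get $r(q-1)\le q+1$, so $a\in L^r(Q_T)$. By H\"older's inequality,
\begin{equation}\label{bu}
\|bu\|_{L^2(0,T;L^{(p+1)/p})}\le CY .
\end{equation}

Let $a_j=\min\{a,j\}$. Solving with $a_j$ in place of $a$ and passing to a weak limit, we find $v_1\in L^2(0,T;H_0^1)$ such that
\begin{gather*}
v_{1t}+Av_1+av_1=-Au+C_0(u+v),\qquad v_1(0)=0,\\
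\sup_{[0,T]}\|v_1\|^2+\iint av_1^2\le C\big(TX^2+\|v\|^2_{L^2(Q_T)}\big).
\end{gather*}
The remainder $v_2=v-v_1$ solves $v_{2t}+Av_2+av_2=-bu$. By \eqref{kato}, for every $j\ge0$,
\[
|v_2|\le y_j,\quad\text{where}\quad(\partial_t+A+a_j)y_j=|bu|,\quad y_j(0)=0 .
\]
Taking $j=0$ and using \eqref{heat} and \eqref{bu}, we obtain for small $T$
\begin{equation}\label{vsmall}
\|v\|^2_{L^2(Q_T)}+\sup_{[0,T]}\|v\|_{6/5}^2+\iint av_1^2\le CT^{1/2}(X^2+Y^2).
\end{equation}
Also $\iint au^2\le CX^2$, because $r\ge3/2$. Testing \eqref{diff} by $u$ and using \eqref{vsmall}, we get
\begin{equation}\label{XY}
X^2+Y^2\le CT^{1/4}(X^2+Y^2)+C\iint a|u||v_2| .
\end{equation}

To estimate the last term, let $u_j=\min\{|u|,j\}$, and let $z\ge0$ solve the backward Dirichlet problem
\[
-z_t+Az+a_jz=a_ju_j,\qquad z(T)=0.
\]
By duality,
\begin{equation}\label{dual}
\iint a_ju_j|v_2|\le\iint a_ju_jy_j=\iint|bu|z\le CY\|z\|_{L^2(0,T;L^{p+1})}.
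\end{equation}
Put $\theta=2/r>1$. By convexity,
\[
(-\partial_t+A)z^\theta\le\theta z^{\theta-1}a_j(u_j-z)\le a_j(u_j^\theta-z^\theta)\le a|u|^\theta .
\]
The norm of $a|u|^\theta$ in $L^r(0,T;L^{3r/4})$ is at most $C\|a\|_{L^r(Q_T)}X^\theta$. By comparison, maximal regularity and the embedding $W^{2,3r/4}\subset L^{3r/(4-2r)}$,
\[
\|z\|_{L^2(0,T;L^{3/(2-r)})}\le C\|a\|_{L^r(Q_T)}^{r/2}X,
\]
with $C$ independent of $j$ and of $T\le1$. Since $3/(2-r)\ge p+1$, we may insert this in \eqref{dual} and let $j\to\infty$. Then \eqref{XY} becomes
\[
X^2+Y^2\le C\big(T^{1/4}+\|a\|_{L^r(Q_T)}^{r/2}\big)(X^2+Y^2),
\]
so $X=0$ for small $T$.
\end{proof}

Continuous dependence follows by the energy method of \cite{Ba}. Let the data of $w^n$ converge in $\mathcal H$ to those of $w$, and let $t_n\to t$. By \eqref{EE}, Gronwall's lemma and uniqueness, \eqref{comp} holds. The integral in \eqref{EE} is lower semicontinuous along this sequence, so $\limsup E^n(t_n)\le E(t)$. Each term of the energy is lower semicontinuous as well, and hence converges. Therefore the convergence in \eqref{comp} is strong. This proves Theorem \ref{T1}.

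\section{Unstable approximate solutions}

From now on $f$ and $g$ are pure powers and \eqref{super} holds. In particular, $q>3$ and $p>5$. Put
\[
\alpha=\frac q{p-q},\qquad\beta=\frac{p(q-1)}{2(p-q)},\qquad\kappa=\frac{pq-3p-2q}{2(p-q)},\qquad m=\frac2{p-1}<\frac12 .
\]
The second condition in \eqref{super} says exactly that $\kappa>0$. We shall often use the identities
\begin{equation}\label{exp}
p\alpha=q(\alpha+1)=\alpha+1+2\beta,\qquad\kappa=\beta-2\alpha-1=3\beta-(p+1)\alpha .
\end{equation}
For functions on $\R^3$, define
\begin{gather*}
\mathcal Lw=Aw_t+f(w_t)+g(w),\\
(D_\sigma U)(x)=\sigma^\alpha U(\sigma^\beta x),\qquad(S_\sigma w)(t)=D_\sigma w(\sigma t).
\end{gather*}
Then $\mathcal L(S_\sigma w)(t,x)=\sigma^{p\alpha}(\mathcal Lw)(\sigma t,\sigma^\beta x)$, while $D_\sigma$ multiplies $\int|U|^{p+1}$ by $\sigma^{-\kappa}$. So small copies of a solution cost little energy.

Fix $\gamma\in(0,\kappa)$ such that $k=\kappa-\gamma<1$, and note that $\gamma+1<\beta$. We use the weight
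\[
\tau(t,x)=(t^{2\beta}+|x|^2)^{1/(2\beta)},\qquad0\le\tau_t\le1,\qquad|\nabla\tau|\le\tau^{1-\beta}.
\]
For $0\le s<\beta$ we have
\begin{equation}\label{hardy}
\Delta\tau^{-s}\le0,\qquad\int\tau^{-s-2\beta}\psi^2\le\int\tau^{-s}\frac{\psi^2}{|x|^2}\le C\int\tau^{-s}|\nabla\psi|^2 .
\end{equation}
The last inequality follows from $\operatorname{div}(\tau^{-s}|x|^{-2}x)\ge(1-s/\beta)\tau^{-s}|x|^{-2}$. Set
\[
\|U\|_{\mathcal X}^2=\int\tau(1,x)^{-\gamma-1}|\nabla U|^2,\qquad[U]^2=\int\tau(1,x)^{-\gamma-2-2\beta}U^2,
\]
and let $\mathcal X\supset\dot H^1(\R^3)$ be the completion of $C_0^\infty(\R^3)$ in the first norm. By \eqref{hardy} and Rellich's theorem, weak convergence in $\mathcal X$ implies convergence in $[\,\cdot\,]$. A change of variables gives
\begin{equation}\label{D}
\|D_\sigma\|_{\mathcal X\to\mathcal X}\le\sigma^{-k/2},\qquad\sigma\ge1 .
\end{equation}

For a smooth compactly supported function $\omega(t,x)$, the linearization of $\mathcal L$ at $\omega$ leads to
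\begin{equation}\label{lin}
u_t=-(A+a)^{-1}(bu),\qquad a=f'(\omega_t),\quad b=g'(\omega).
\end{equation}
Here $(A+a)^{-1}:\dot H^{-1}\to\dot H^1$ has norm at most one. Thus \eqref{lin} is a linear differential equation in $\mathcal X$ with compact coefficients. Its propagator $\Pi(\omega)$ across the time support of $\omega$ is the identity plus a compact operator.

\begin{lemma}\label{L41}
There are $\lambda>1$ and $\omega\in C_0^\infty((1,\lambda)\times(\R^3\setminus\{0\}))$ such that $M=D_\lambda\Pi(\omega)$ has spectral radius greater than one and no spectrum on the unit circle.
\end{lemma}

\begin{proof}
\emph{Step 1.} We first find $\omega$ for which $\Pi(\omega)$ has an eigenvalue near $2$. In the variable $\xi=1/|x|$, the radial part of $\dot H^1$ is the space of functions with $u(0)=0$ and $\int_0^\infty u'^2d\xi<\infty$. For radial $a,b$, the function $z=Bu:=(A+a)^{-1}(bu)$ is characterized by
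\[
\int z'\psi'\,d\xi+\int z\psi\,a\xi^{-4}d\xi=\int u\psi\,b\xi^{-4}d\xi\quad\text{for all }\psi .
\]
Take $a=f'(V)$ and $b=g'(Z)$ with radial $V,Z\in C_0^\infty(\R^3\setminus\{0\})$. Let the measures $b\xi^{-4}d\xi$ and $a\xi^{-4}d\xi$ concentrate to $c\delta_\zeta$ and $c'\delta_\eta$, where $0<\zeta<\eta$. The unit ball of our space is equicontinuous, so $B$ converges in norm to $u\mapsto cc''u(\zeta)\Lambda$. Here $c''>0$ does not depend on $c$. The function $\Lambda$ is linear on $[0,\zeta]$ and on $[\zeta,\eta]$, constant on $[\eta,\infty)$, and
\[
\Lambda(0)=0,\qquad\Lambda(\zeta)=1,\qquad\Lambda(\eta)=\frac1{1+c'(\eta-\zeta)}.
\]
Letting $c\to\infty$, we see that $u\mapsto u-u(\zeta)\Lambda$ is a norm limit of operators $e^{-B}$. Denote this operator by $T_\zeta$ when $c'=0$, and by $T_{\zeta,\eta}$ in the limit $c'\to\infty$.

Let $\xi_1=1$, $\xi_2=1+\varepsilon^2$, $\xi_3=1+\varepsilon$. The operators $T_{\xi_2}$, $T_{\xi_1,\xi_3}$, $T_{\xi_3}$, $T_{\xi_1,\xi_2}$ act on the values $u_i=u(\xi_i)$ by $3\times3$ matrices. In the limit $\varepsilon\to0$ they subtract from $(u_1,u_2,u_3)$ the vectors
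\[
u_2(1,1,1),\qquad u_1(1,1,0),\qquad u_3(1,1,1),\qquad u_1(1,0,0),
\]
respectively. Applied in this order, they give
\[
(0,1,0)\mapsto(-1,0,-1)\mapsto(0,1,-1)\mapsto(1,2,0)\mapsto(0,2,0).
\]
So for small $\varepsilon$ the product of the matrices has an eigenvalue near $2$. The product of the four operators is the identity plus an operator of finite rank, and its adjoint has this eigenvalue. Isolated eigenvalues persist under small perturbations. Hence some product $e^{-B_4}e^{-B_3}e^{-B_2}e^{-B_1}$, built from functions $V_i,Z_i$, has an eigenvalue near $2$.

Take $\omega=\sum_{i=1}^4(\varphi_i(t)Z_i+\psi_i(t)V_i)$ with $\varphi_i,\psi_i\in C_0^\infty(i-1,i)$. We require that $|\varphi_i|\le1$, that $\psi_i$ be uniformly small, and that $\varphi_i=1$, $\varphi_i'=0$, $|\psi_i'|=1$ outside a set of small measure. Thus $\psi_i$ is a smoothed fine sawtooth. The bound on $(A+a)^{-1}$ does not depend on $a\ge0$. So the coefficient of \eqref{lin} is as close as we wish, in $L^1(0,4)$ with values in the bounded operators on $\dot H^1$, to the step function with values $-B_i$. Therefore $\Pi(\omega)=I+K$ has an eigenvalue $z_0$ with $|z_0|>1$.

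\emph{Step 2.} For $|z|>1$,
\[
z-D_\lambda(I+K)=(z-D_\lambda)\big(I-(z-D_\lambda)^{-1}D_\lambda K\big).
\]
As $\lambda\searrow1$, $D_\lambda\to I$ strongly. By \eqref{D} and the compactness of $K$, the last factor converges in norm, locally uniformly in $z$, to $I-(z-1)^{-1}K$. This limit is invertible on a small circle around $z_0$, but not at $z_0$. By the maximum principle, applied to the inverses, $D_\lambda(I+K)$ has spectrum inside that circle when $\lambda$ is close to $1$. Fix such a $\lambda$.

\emph{Step 3.} Let $\omega_\delta(t,x)=\delta\omega(t/\delta,x)$. Then $\Pi(\omega_\delta)$ is the propagator of \eqref{lin} with the right-hand side multiplied by $\vartheta=\delta^p$, and this propagator is entire in $\vartheta$. By \eqref{D} and Lemma \ref{A2}, $D_\lambda\Pi(\omega_\delta)$ has the required spectral properties for some $\delta\in(0,1]$. Replacing $\omega_\delta$ by $S_\sigma\omega_\delta$ conjugates this operator by $D_\sigma$. We take $\sigma=4\delta/(\lambda-1)$ and shift time by one.
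\end{proof}

Let $\mathcal P$ be the spectral projection of $M$ for $\{|z|>1\}$. Its range $\mathcal U\ne\{0\}$ is finite dimensional by \eqref{D}. Put
\[
S=S_\lambda,\qquad W=\sum_{n\in\mathbb Z}S^n\omega,\qquad\mathcal A=\{1<|x|<\lambda^\beta\}.
\]
Then $SW=W$, and $W(t)$ is supported in $\{ct^\beta\le|x|\le Ct^\beta\}$. If $u$ solves \eqref{lin} with $W$ in place of $\omega$, then $U(t)=D_tu(t)$ satisfies $U(\lambda^j)=M^jU(1)$. Consequently there are $\sigma_1,\sigma_2>0$ such that
\begin{equation}\label{dich}
\|U(t)\|_{\mathcal X}\le Ct^{-\sigma_1}\|U(1)\|_{\mathcal X}+Ct^{\sigma_2}\|\mathcal PU(1)\|_{\mathcal X},\qquad t\ge1 .
\end{equation}

It remains to cancel the force $\mathcal LW$. We start with a single spike.

\begin{lemma}\label{L42}
There are $\nu>1/2$ and $c_*>0$ such that, for all small $\rho>0$, the equation $\mathcal L\phi=0$ has a positive radial solution $\phi=\phi_\rho$ on $[1,\infty)\times\R^3$ with the following properties. The functions $\phi$, $A\phi$, $A\phi_t$ and $t^2\phi_{tt}$ are bounded. With $F=c_*\rho^{1-m}t^{-\nu}$ and $C$ independent of $\rho$,
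\begin{gather}
0\le-t\phi_t\le\phi,\qquad\int\phi^{p-1}\le C\rho,\qquad A^{-1}\phi^{p-1}\le C,\label{s1}\\
\phi^p+|\phi_t|^q+|x|^{-2}|\phi_t|+|x|^{-1}|\nabla\phi_t|\le CF|x|^{-3}.\label{s2}
\end{gather}
If $\rho\to0$ and $\rho/\ell\to0$, then, locally uniformly in $t$,
\begin{equation}\label{s3}
\int_{|x|<\ell}\phi^p=(1+o(1))F,\qquad\int|\phi_t|^q=o(F).
\end{equation}
\end{lemma}

\begin{proof}
Take $\mu\ge2m$, $\Phi$ and $P$ from Lemma \ref{A1}, and put
\begin{gather*}
\beta_0=\frac1{\mu(p-1)-2}\le\frac12,\qquad\alpha_0=\mu\beta_0=\frac{1+2\beta_0}{p-1}<\frac12,\\
\nu=1+\alpha_0-\beta_0>\frac12,\qquad\nu_1=(q-1)(\alpha_0+1)-2\beta_0>1 .
\end{gather*}
With $L=\rho t^{\beta_0}$, define
\[
\psi=\alpha_0^{1/(p-1)}\rho^{-m}t^{-\alpha_0}\Phi(|x|/L),\qquad V=-\psi_t .
\]
Lemma \ref{A1} gives $AV=\psi^p$ and $0<tV\le\alpha_0\psi$. Choose $c_*$ so that $\int\psi^p=F$. Then, for a constant $c>0$,
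\begin{equation}\label{psi}
\begin{gathered}
\psi^p=cFL^{-3}\Phi^p(|x|/L),\qquad V=cFL^{-1}P(|x|/L),\\
V^q\le C\rho^{m(p-q)}t^{-\nu_1}FL^{-3}(1+|x|/L)^{-q}.
\end{gathered}
\end{equation}
Since $q>3$, it follows that $A^{-1}V^q\le\varepsilon t^{-\nu_1}V$, where $\varepsilon=C\rho^{m(p-q)}$.

For $0\le H\le C(1+|x|)^{-4}$, let $\mathcal JH$ be the solution of $Ay+y^q=H$ that lies between $0$ and $A^{-1}H$. By the maximum principle, $\mathcal J$ is order preserving and
\[
\mathcal JH\ge A^{-1}H-A^{-1}(A^{-1}H)^q,\qquad|\mathcal JH-\mathcal J\tilde H|\le A^{-1}|H-\tilde H| .
\]
Thus $(1-\varepsilon t^{-\nu_1})V\le\mathcal J(\psi^p)\le V$. We solve
\begin{equation}\label{fix}
\phi(t)=\int_t^\infty\mathcal J(\phi(s)^p)\,ds,\qquad t\ge1,
\end{equation}
which implies $\mathcal L\phi=0$. The function $\psi$ is a supersolution of \eqref{fix}. If $\sigma(t)=t+\varepsilon t^{1-\nu_1}/(\nu_1-1)$, then $\psi(\sigma(t))\le\psi(t)$ is a subsolution, because
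\[
-\partial_t\,\psi(\sigma(t))=(1-\varepsilon t^{-\nu_1})V(\sigma(t))\le\mathcal J\big(\psi(\sigma(t))^p\big).
\]
Monotone iteration gives a radial solution between them. As $t^{\alpha_0}\psi$ is nondecreasing in $t$, this solution satisfies
\[
(1-C\varepsilon)\psi\le\phi\le\psi,\qquad0\le-\phi_t\le V .
\]
For small $\rho$, these bounds, \eqref{psi} and $\Phi^p\le C(1+r)^{-4}$ give \eqref{s1}--\eqref{s3}. For $\nabla\phi_t$ we use radial symmetry and $\|A\phi_t\|_1\le CF$. Finally, $|\partial_t\phi^p|\le p\psi^p/t$ gives $|\phi_{tt}|\le pV/t$, and $A\phi=\int_t^\infty(\phi^p-|\phi_t|^q)\,ds$ is bounded because $p\alpha_0>1$.
\end{proof}

\begin{lemma}\label{L43}
For every $\varepsilon>0$ there is $\Sigma\in W^{1,\infty}(0,\infty;H^2(\R^3))$, vanishing for $x$ outside a compact subset of $\mathcal A$, such that $(1+t)^2\Sigma_{tt}$ is bounded and, for $t\ge0$,
\begin{gather}
(1+t)|\Sigma_t|\le|\Sigma|,\qquad\int|\Sigma|^{p-1}\le\varepsilon,\label{S1}\\
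\|1_{\mathcal A}\,\mathcal L(W+\Sigma)\|_{\dot H^{-1}}\le\varepsilon(1+t)^{-1/2}.\label{S2}
\end{gather}
\end{lemma}

\begin{proof}
Consider the space of continuous functions $F$ on $[0,\infty)$ with $(1+t)^{1/2}F(t)\to0$, normed by $\sup(1+t)^{1/2}|F|$. The closed span of the functions $(t+s)^{-\nu}$, $s\in[1,2]$, contains their derivatives in $s$, hence all $(1+t)^{-\nu-j}$, $j=0,1,\dots$. By the Weierstrass theorem in the variable $(1+t)^{-1}$, it is the whole space. On $\overline{\mathcal A}$ the function $\mathcal LW$ is continuous and compactly supported in $t>0$. A partition of unity therefore gives $c_1,\dots,c_d\in C(\overline{\mathcal A})$ and $s_1,\dots,s_d\in[1,2]$ such that
\begin{equation}\label{H}
H(t,x)=\sum_{j=1}^dc_j(x)(t+s_j)^{-\nu},\qquad\|1_{\mathcal A}(\mathcal LW+H)\|_{\dot H^{-1}}\le\frac\varepsilon2(1+t)^{-1/2}.
\end{equation}

Consider the closed cubes $Q\subset\mathcal A$ of side $\ell$ with centers $x_Q\in\ell\mathbb Z^3$. Give $Q$ the label $j\in\{1,\dots,d\}$ congruent modulo $d$ to the first coordinate of $x_Q/\ell$. Fix a cutoff $0\le\chi\le1$ equal to one for $|x|\le1/4$ and supported in $|x|<1/2$. On a cube with label $j$, put
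\begin{gather*}
\Sigma=\sgn c_j(x_Q)\,\chi\Big(\frac{x-x_Q}\ell\Big)\phi_\rho(t+s_j,x-x_Q),\\
\text{where}\quad c_*\rho^{1-m}=d\,\ell^3|c_j(x_Q)| .
\end{gather*}
Put $\Sigma=0$ on cubes with $c_j(x_Q)=0$ and outside the cubes. The regularity of $\Sigma$ and the first inequality in \eqref{S1} follow from Lemma \ref{L42}. Now let $\ell\to0$, and note that $\rho=o(\ell^3)$ uniformly in $Q$.

Since $\mathcal L\phi_\rho=0$, the function $\mathcal L\Sigma$ vanishes for $|x-x_Q|<\ell/4$. By \eqref{s2}, $|\mathcal L\Sigma|\le C(1+t)^{-\nu}$ uniformly in $\ell$. Since $\int_QA\Sigma_t=0$, \eqref{s3} gives
\[
\int_Q\mathcal L\Sigma=d\,\ell^3\big(c_j(x_Q)(t+s_j)^{-\nu}+o(1)\big).
\]
So $\mathcal L\Sigma\to H$ weakly in $L^2(\mathcal A)$, and hence strongly in $\dot H^{-1}$, locally uniformly in $t$. As $\nu>1/2$,
\begin{equation}\label{LS}
\sup_{t\ge0}\,(1+t)^{1/2}\|\mathcal L\Sigma-1_{\mathcal A}H\|_{\dot H^{-1}}\to0 .
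\end{equation}

By \eqref{s1}, $\int|\Sigma|^{p-1}\to0$ uniformly in $t$. Also $A^{-1}|\Sigma|^{p-1}\le C$. Indeed, the cubes within distance $2\ell$ of a given point contribute $O(1)$ by \eqref{s1}, and each of the others carries mass at most $\ell^3$. Therefore
\[
\big\||\Sigma|^{p-1}\big\|^2_{\dot H^{-1}}=\int|\Sigma|^{p-1}A^{-1}|\Sigma|^{p-1}\to0,\qquad\big\||\Sigma|\big\|_{\dot H^{-1}}\le C\|\Sigma\|_{6/5}\to0 .
\]
On $\mathcal A$, the interaction term $\mathcal L(W+\Sigma)-\mathcal LW-\mathcal L\Sigma$ vanishes outside a fixed time interval. It is bounded by $C(|\Sigma|+|\Sigma|^{p-1})$, since $|\Sigma_t|\le|\Sigma|$ and $2<q<p$. So it tends to zero in $\dot H^{-1}$ uniformly in $t$. Together with \eqref{H} and \eqref{LS}, this proves the lemma for small $\ell$.
\end{proof}

\section{Non-uniqueness}

We may assume that the prescribed point is $0\in\Omega$. Fix $z_0,z_1\in C_0^\infty(\Omega\setminus\{0\})$. Such pairs are dense in $\mathcal H$. Let $\varepsilon\in(0,1)$, take $\Sigma$ from Lemma \ref{L43}, and put $t_n=\lambda^{-n}$. For integers $N>2n_0$, define
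\begin{equation}\label{wbar}
\bar w=z_0+tz_1+W+\sum_{n=n_0}^{2N}S^n\Sigma,\qquad t_N\le t\le t_{2n_0}.
\end{equation}
Throughout this section, constants $C$ are independent of $\varepsilon,\Sigma,n_0,N$, while $n_0$ is taken large depending on $\varepsilon$ and $\Sigma$. Functions on $\Omega$ are extended by zero. Note that $\tau\le C$ on $\Omega$.

The term $S^n\Sigma$ is supported in $\mathcal A_n=t_n^\beta\mathcal A$, where $\tau$ is comparable to $t+t_n$. For large $n_0$, the closed annuli $\overline{\mathcal A}_n$, $n_0\le n\le2N$, lie in $\Omega$, miss the supports of $z_0$ and $z_1$, and cover the support of $W(t)$. By \eqref{S1}, $(t+t_n)|\partial_tS^n\Sigma|\le|S^n\Sigma|$. Also $|W|+\tau|W_t|\le C\tau^{-\alpha}$. Hence
\begin{equation}\label{AB}
|\bar w_t|\le C\tau^{-1}(|\bar w|+\tau^{-\alpha}).
\end{equation}

\begin{lemma}\label{L51}
For large $n_0$, the error $R=\bar w_{tt}+A\bar w+\mathcal L\bar w-h$ satisfies
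\begin{equation}\label{R}
|\langle R,\tau^{-\gamma}\psi\rangle|\le C\varepsilon t^{(k-1)/2}\|\tau^{-\gamma/2}\nabla\psi\|,\qquad\psi\in H_0^1(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
On $\mathcal A_n$ we have $\bar w=S^n(W+\Sigma)$, so
\[
R+h=t_n^{-p\alpha}\big[\mathcal L(W+\Sigma)+t_nA(W+\Sigma)+t_n^{2\beta-1}(W+\Sigma)_{tt}\big](t/t_n,x/t_n^\beta).
\]
We have $t_n(1+t/t_n)^{1/2}\le2t_{n_0}$ and $2\beta>1$. So, for large $n_0$, the sum of the last two terms in the bracket also obeys the bound in \eqref{S2}. By \eqref{exp},
\[
\|1_{\mathcal A_n}(R+h)\|_{\dot H^{-1}}\le2\varepsilon t_n^{\kappa/2}(t+t_n)^{-1/2}.
\]
Let $\chi_n$ be the rescalings of a fixed cutoff in $C_0^\infty(\R^3\setminus\{0\})$, with $\chi_n=1$ on $\mathcal A_n$. By \eqref{hardy},
\[
\|\nabla(\chi_n\tau^{-\gamma}\psi)\|\le C(t+t_n)^{-\gamma/2}\|\tau^{-\gamma/2}\nabla\psi\|.
\]
Since $0<\kappa<1+\gamma$, we have $\sum_nt_n^{\kappa/2}(t+t_n)^{-(1+\gamma)/2}\le Ct^{(k-1)/2}$. So the sum of these pieces satisfies \eqref{R}. The rest of $R$ is bounded in $L^2(\Omega)$ and, by \eqref{hardy}, contributes at most $C\|\tau^{-\gamma/2}\nabla\psi\|$. Finally, $1\le\varepsilon t^{(k-1)/2}$ for large $n_0$.
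\end{proof}

To have a continuous flow, we truncate the damping. Let $f_N=f$ on $[-l_N,l_N]$, where $l_N=\sup|\bar w_t|+t_N^{-\alpha-1}$, and extend $f_N$ continuously by constants. Consider
\begin{equation}\label{PN}
w_{tt}+Aw_t+f_N(w_t)+Aw+g(w)=h,\qquad t\ge t_N,
\end{equation}
with the Dirichlet condition and data in $(H^2\cap H_0^1)\times L^2$. Since $f_N$ is bounded and $g'\ge0$, the multipliers $w_t$ and $Aw$ bound the Galerkin approximations in $L^\infty_{loc}(H^2)$, hence in $L^\infty$ (compare \cite{We}). The nonlinearities are then Lipschitz along solutions. So \eqref{PN} has a unique global solution with $w\in L^\infty_{loc}(H^2)$, $w_t\in L^2_{loc}(H_0^1)$ and $w_{tt}\in L^2_{loc}(H^{-1})$, and $w(t)\in H_0^1$ depends continuously on the data.

For such a solution put $u=w-\bar w$, $v=u_t$ and $U(t)=D_tu(t)$. Then
\begin{equation}\label{u}
v_t+Av+Au+av+bu=-R,
\end{equation}
where $a=\int_0^1f_N'(\bar w_t+sv)\,ds$ and $b=\int_0^1g'(\bar w+su)\,ds$. We measure $u$ by a weighted relative energy in the spirit of \cite{Da}. With $e=G(w)-G(\bar w)-g(\bar w)u\ge0$ and a constant $K\ge2$, let
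\begin{gather*}
\mathcal N(t)=t^{-k}\int\tau^{-\gamma}\Big(\frac{v^2}2+e+\frac K\tau\Big(\frac{|\nabla u|^2}2+uv\Big)+\frac{K^2u^2}{\tau^2}\Big),\\
\mathcal D=\int\tau^{-\gamma}(|\nabla v|^2+av^2),\qquad\mathcal B=\int\tau^{-\gamma-1}bu^2 .
\end{gather*}

\begin{lemma}\label{L52}
There is $K$, independent of $\varepsilon,\Sigma,n_0,N$, such that for large $n_0$ we have $\|U\|_{\mathcal X}^2\le\mathcal N$ and
\begin{equation}\label{gard}
t\mathcal N'+\frac k2\mathcal N+t^{1-k}\Big(\frac14\mathcal D+\mathcal B\Big)\le C\big([U]^2+\varepsilon^2\big),\qquad t_N\le t\le t_{2n_0}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{exp} and \eqref{hardy},
\[
I:=\int\tau^{-\gamma-1}|\nabla u|^2=t^k\|U\|^2_{\mathcal X},\qquad L:=\int\tau^{-\gamma-2-2\beta}u^2=t^{k-1}[U]^2\le\frac{CI}t .
\]
Moreover $t^k\mathcal N\ge I+\frac14\int\tau^{-\gamma}v^2$, which gives the first claim. Put $Y=|\bar w|+|u|$, so that $b\ge cY^{p-1}$, and recall that $\alpha(p-1)=1+2\beta$.

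We have $e_t=buv+(g(w)-g(\bar w)-g'(\bar w)u)\bar w_t$. By \eqref{AB}, the last term is bounded by
\[
C\tau^{-1}Y^{p-2}(Y+\tau^{-\alpha})u^2\le C\tau^{-1}(b+\tau^{-1-2\beta})u^2 .
\]
Test \eqref{u} by $\tau^{-\gamma}v$. The weight is superharmonic and nonincreasing in $t$, and $|\langle Au,\tau^{-\gamma}v\rangle|\le C(I\mathcal D)^{1/2}$. Using \eqref{R}, we get
\begin{equation}\label{e1}
\frac d{dt}\int\tau^{-\gamma}\Big(\frac{v^2}2+e\Big)+\frac12\mathcal D\le C_1\mathcal B+C(L+I+\varepsilon^2t^{k-1}).
\end{equation}

Next, test \eqref{u} by $\tau^{-\gamma-1}u$. This gives
\begin{multline*}
\frac d{dt}\int\tau^{-\gamma-1}\Big(\frac{|\nabla u|^2}2+uv\Big)+\mathcal B\le\int\tau^{-\gamma-1}\big(v^2+a|uv|\big)\\
+C\int\big(\tau^{-\gamma-2}|uv|+\tau^{-\gamma-1-\beta}|u||\nabla v|\big)+CI+|\langle R,\tau^{-\gamma-1}u\rangle| .
\end{multline*}
By \eqref{hardy} and $2\beta>1$, the integral in the second line is at most $C(\mathcal DL)^{1/2}$, and
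\[
\int\tau^{-\gamma-1}v^2\le\theta\mathcal D+C_\theta\int\tau^{-\gamma}v^2\quad\text{for every }\theta>0.
\]
By \eqref{R} with $\psi=u/\tau$, the term containing $R$ is at most $C\varepsilon t^{(k-1)/2}(I/t)^{1/2}$. The set $\{|u|\le\theta\tau|v|\}$ contributes at most $\theta\mathcal D$ to $\int\tau^{-\gamma-1}a|uv|$. On its complement, \eqref{AB} and $a\le C(|\bar w_t|+|v|)^{q-1}$ give
\[
a|uv|\le C_\theta\tau^{-q}(Y+\tau^{-\alpha})^{q-1}u^2\le\tfrac12bu^2+C_\theta\tau^{-1-2\beta}u^2 .
\]
Here we used $\tau^{-q}=(\tau^{-\alpha})^{p-q}$ and Young's inequality. Thus, for every $\theta>0$,
\begin{multline}\label{e2}
\frac d{dt}\int\tau^{-\gamma-1}\Big(\frac{|\nabla u|^2}2+uv\Big)+\frac12\mathcal B\\
\le\theta\Big(\mathcal D+\frac It\Big)+C_\theta\big(L+t^k\mathcal N+\varepsilon^2t^{k-1}\big).
\end{multline}
Finally, $\frac d{dt}\int\tau^{-\gamma-2}u^2\le C(\mathcal DL)^{1/2}$. Take $K=2C_1+2$ and then $\theta$ small. Combining this inequality with \eqref{e1} and \eqref{e2}, we obtain
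\[
(t^k\mathcal N)'+\frac14\mathcal D+\mathcal B\le\Big(\frac k{4t}+C\Big)t^k\mathcal N+CL+C\varepsilon^2t^{k-1}.
\]
Since $t\le t_{2n_0}$ is small, \eqref{gard} follows.
\end{proof}

The spikes are large in the energy norm, but only the weak norm $[U]$ appears on the right of \eqref{gard}. This lets us transfer the linear instability to \eqref{PN}.

\begin{lemma}\label{L53}
There is $J\in\mathbb N$ such that $\|M^J\xi\|_{\mathcal X}\ge4\|\xi\|_{\mathcal X}$ on $\mathcal U$ and the following holds for every sufficiently small $c_0>0$. Let $\delta>0$ be small, depending on $c_0$, let $\varepsilon=\delta^2$, and let $n_0$ be large. If $2n_0+J\le n\le N$ and a solution of \eqref{PN} satisfies
\[
\mathcal N(t_n)\le\delta^2,\qquad\|\mathcal PU(t_n)\|_{\mathcal X}\le c_0\delta,
\]
then
\[
\mathcal N(t_{n-J})\le\delta^2,\qquad\|\mathcal PU(t_{n-J})-M^J\mathcal PU(t_n)\|_{\mathcal X}\le c_0\delta .
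\]
\end{lemma}

\begin{proof}
Fix $J$ and $c_0$, to be chosen at the end, and put $\Lambda=\lambda^J$. Consider any sequence of solutions satisfying the hypotheses, with $\delta=\delta_i\to0$ and with $n_0\to\infty$ large enough for the preceding lemmas. The integers $n$ and $N$ may depend on $i$. It suffices to prove the conclusion along a subsequence. On $[1,\Lambda]$ put
\[
u_i=\delta_i^{-1}S^{-n}u,\qquad v_i=\partial_tu_i,\qquad\bar w_i=S^{-n}\bar w .
\]
Then \eqref{u} becomes
\begin{equation}\label{ui}
t_n^{2\beta-1}\partial_tv_i+Av_i+t_nAu_i+a_iv_i+b_iu_i=-\delta_i^{-1}t_n^{p\alpha}R(t_nt,t_n^\beta x),
\end{equation}
with $(a_i,b_i)=(t_n^{2\beta}a,\,t_n^{2\beta+1}b)(t_nt,t_n^\beta x)$, on domains that exhaust $\R^3$. The estimate \eqref{R} is invariant under this scaling. Since $\varepsilon=\delta_i^2$, the right-hand side of \eqref{ui} tends to zero in distributions.

By \eqref{gard} and Gronwall's lemma, $u_i$ is bounded in $W^{1,2}(1,\Lambda;\mathcal X)$, and $a_i^{1/2}v_i$ and $b_i^{1/2}u_i$ are bounded in $L^2_{loc}([1,\Lambda]\times\R^3)$. Along a subsequence, $u_i\rightharpoonup u_\infty$ in $W^{1,2}(1,\Lambda;\mathcal X)$. In particular $u_i(t)\rightharpoonup u_\infty(t)$ in $\mathcal X$ for every $t$.

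We now identify the limit. By \eqref{S1},
\[
\int|S^j\Sigma|^{p-1}\le\varepsilon t_j^{\beta-1},\qquad|\partial_tS^j\Sigma|\le|S^j\Sigma|\qquad(t\ge1,\ j\in\mathbb Z).
\]
As $\beta>1$, it follows that $\bar w_i\to W$ and $\partial_t\bar w_i\to W_t$ in $L^{p-1}_{loc}$. Also $|\delta_iu_i|^{p+1}\le C\delta_i^2b_iu_i^2$, so $\delta_iu_i\to0$ in $L^{p+1}_{loc}$. Hence $b_i\to g'(W)$ in $L^1_{loc}$. Further, $\delta_iv_i\to0$ locally in measure. On the set $\{\delta_i|v_i|>1\}$ we have $a_i\le\delta_i^2a_iv_i^2$, which tends to zero in $L^1_{loc}$. On its complement the truncation is inactive, by the choice of $l_N$, and $a_i=\int_0^1f'(\partial_t\bar w_i+s\delta_iv_i)\,ds$. Hence $a_i\to f'(W_t)$ in $L^1_{loc}$.

Now $a_iv_i=a_i^{1/2}\cdot a_i^{1/2}v_i$ is the product of a strongly and a weakly convergent sequence in $L^2_{loc}$, and so is $b_iu_i$. Passing to the limit in \eqref{ui}, we get
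\[
(A+f'(W_t))\,\partial_tu_\infty+g'(W)u_\infty=0 .
\]
The operator $A+f'(W_t)$ is injective on $\mathcal X$. To see this, test by $\tau(1,x)^{-\gamma-1}\psi$, where $\psi$ is in its kernel, and use \eqref{hardy}. So $u_\infty$ solves \eqref{lin} with $W$ in place of $\omega$.

Put $U_\infty(t)=D_tu_\infty(t)$, the weak limit of $\delta_i^{-1}U(t_nt)$. Then $U_\infty(\Lambda)=M^JU_\infty(1)$. Since $\mathcal P$ has finite rank, the second conclusion holds for large $i$. Moreover $\|U_\infty(1)\|_{\mathcal X}\le1$ and $\|\mathcal PU_\infty(1)\|_{\mathcal X}\le c_0$. We integrate \eqref{gard} and use convergence in $[\,\cdot\,]$ and \eqref{dich}:
\[
\limsup_{i\to\infty}\frac{\mathcal N(t_{n-J})}{\delta_i^2}\le\Lambda^{-k/2}+C\int_1^\Lambda\Big(\frac t\Lambda\Big)^{k/2}\big(t^{-2\sigma_1}+c_0^2t^{2\sigma_2}\big)\frac{dt}t .
\]
Here $C$ is independent of $J$ and $c_0$. The right-hand side is less than one if we choose first $J$ large and then $c_0$ small. For large $J$ we also have $\|M^J\xi\|_{\mathcal X}\ge4\|\xi\|_{\mathcal X}$ on $\mathcal U$.
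\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Since $C_0^\infty(\R^3)$ is dense in $\mathcal X$ and $\mathcal U$ is finite dimensional, there is a linear map $\Theta:\mathcal U\to C_0^\infty(\R^3)$ with $\mathcal P\Theta\xi=\xi$. For $\xi\in\mathcal U$ with $\|\xi\|_{\mathcal X}\le1$, solve \eqref{PN} with the data determined by
\begin{equation}\label{seed}
U(t_N)=\Theta\xi,\qquad v(t_N)=0 .
\end{equation}
By \eqref{S1}, $D_{t_N}\bar w(t_N)$ is bounded in $L^{p-1}$ on the support of $\Theta\xi$, uniformly in all parameters. Since $e\le C(|\bar w|+|u|)^{p-1}u^2$, it follows that $\mathcal N(t_N)\le C_2\|\xi\|^2_{\mathcal X}$.

Choose $J$, then $c_0<1$ with $C_2c_0^2\le1$, and then $\delta<1$, $\Sigma$ and $n_0$ as in Lemma \ref{L53}. Put $r=c_0\delta$, $t_*=t_{2n_0}$ and $N=2n_0+lJ$, where $l\in\mathbb N$. The maps
\[
X_j(\xi)=\mathcal PU(t_{N-jJ}),\qquad j=0,\dots,l,
\]
are continuous on the closed ball of radius $r$ in $\mathcal U$, and $X_0(\xi)=\xi$. By Lemma \ref{L53} and induction, they satisfy the hypothesis of Lemma \ref{A3} with $T=M^J$. So, for every $\eta\in\mathcal U$ with $\|\eta\|_{\mathcal X}<r$ and every such $N$, there is a solution $w^N$ of \eqref{PN}, \eqref{seed} with
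\begin{equation}\label{target}
\mathcal PD_{t_*}\big(w^N(t_*)-\bar w(t_*)\big)=\eta .
\end{equation}

Let $N\to\infty$. By \eqref{exp}, uniformly in $t\ge0$ and $n\ge0$,
\[
\|S^n\Sigma\|_{p+1}^{p+1}+\|\nabla S^n\Sigma\|^2+\|\partial_tS^n\Sigma\|^2\le C_\Sigma\,t_n^\kappa .
\]
In the same way $u(t_N)\to0$ in $H_0^1\cap L^{p+1}$, and $W$ vanishes near $t=t_N$. Hence $(w^N(t_N),w^N_t(t_N))$ converges in $\mathcal H$ to
\[
(w_0,w_1)=(z_0,z_1)+\sum_{n\ge n_0}\big(S^n\Sigma,\partial_tS^n\Sigma\big)\big|_{t=0}.
\]
This pair does not depend on $\eta$ and is continuous outside the origin. It is as close as we wish to $(z_0,z_1)$ if $n_0$ is large.

The energy equality for \eqref{PN} bounds $(w^N,w^N_t)$ in $L^\infty(\mathcal H)$, $w_t^N$ in $L^2(H_0^1)$, and $f_N(w_t^N)w_t^N$ in $L^1$. In particular $f_N(w^N_t)$ is bounded in $L^{(q+1)/q}$. The argument leading to \eqref{comp} therefore applies to $w^N(\cdot+t_N)$, with Fatou's lemma giving $w_t\in L^{q+1}$ in the limit. We obtain a weak solution $w^\eta$ of \eqref{P} with data $(w_0,w_1)$, and $w^N(t_*)\rightharpoonup w^\eta(t_*)$ in $H_0^1$ along a subsequence.

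Finally, $\bar w(t_*)$ converges in $H_0^1$ to a function $\bar w_*$ independent of $\eta$. By \eqref{target},
\[
\mathcal PD_{t_*}\big(w^\eta(t_*)-\bar w_*\big)=\eta .
\]
So different values of $\eta$ give different solutions.
\end{proof}

\appendix
\section{Auxiliary lemmas}

\begin{lemma}\label{A1}
Let $p>5$ and $m=2/(p-1)$. There are $\mu\ge2m$ and positive radial functions $\Phi,P$ on $\R^3$ such that, with $r=|x|$,
\begin{gather*}
\mu\Phi+r\Phi'=\mu P,\qquad-\Delta P=\Phi^p,\qquad P\le\Phi,\\
\Phi^p\le C(1+r)^{-4},\qquad c\le(1+r)P\le C .
\end{gather*}
\end{lemma}

\begin{proof}
We use a shooting argument in $\mu$. With $g(s)=|s|^{p-1}s$, the Volterra system
\[
P(r)=1-\int_0^r\rho\Big(1-\frac\rho r\Big)g(\Phi(\rho))\,d\rho,\qquad\Phi(r)=\int_0^1P(\sigma^{1/\mu}r)\,d\sigma
\]
has a unique local solution, which depends continuously on $1/\mu\in[0,1/(2m)]$ and satisfies both differential equations. We follow it as long as $P>0$. There $P'<0$, $\Phi'<0$ and $P\le\Phi\le1$. As functions of $s=\log r$, the quantities $X=r^m\Phi$, $Y=r^mP$, $Z=-r^{m+1}P'$ solve
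\begin{equation}\label{XYZ}
X'=\mu Y-(\mu-m)X,\qquad Y'=mY-Z,\qquad Z'=X^p-(1-m)Z .
\end{equation}
The only positive equilibrium has $X=X_e$, where $\mu X_e^{p-1}=m(1-m)(\mu-m)$. The derivatives $(\xi,\eta,\zeta)=(X',Y',Z')$ solve
\begin{equation}\label{xyz}
\xi'=\mu\eta-(\mu-m)\xi,\qquad\eta'=m\eta-\zeta,\qquad\zeta'=pX^{p-1}\xi-(1-m)\zeta .
\end{equation}
Near $s=-\infty$ we have $\xi,\eta>0$, uniformly in $\mu$. In reversed time the system for $(\xi,-\eta,-\zeta)$ is cooperative. Therefore
\begin{equation}\label{sign}
\xi,\ -\eta,\ -\zeta\ \text{ are never all nonnegative, and never all nonpositive.}
\end{equation}
In particular, $\xi\zeta>0$ at every zero of $\eta$, and these zeros are simple.

Let $I_1$ be the set of $\mu\in[2m,\infty)$ for which $P$ vanishes somewhere and $\eta$ has exactly one zero before that point. Let $I_2$ be the set for which $\eta$ has at least two zeros while $P>0$. These sets are disjoint and relatively open. For $1/\mu=0$ we have the Lane--Emden equation in $\R^3$ with $p>5$. Its regular solution is positive and intersects the singular solution $cr^{-m}$ infinitely often \cite{JL}. Hence $I_2$ contains all large $\mu$.

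We claim that $2m\notin I_2$. For $\mu=2m$, \eqref{XYZ} gives
\[
X'''+(1-m)X''-m^2X'+2m(X^p-X_e^{p-1}X)=0 .
\]
The function
\[
X'X''+\frac{1-m}2X'^2+2m\int_0^X(\sigma^p-X_e^{p-1}\sigma)\,d\sigma
\]
vanishes at $-\infty$ and has derivative $X''^2+m^2X'^2\ge0$. So $\xi\ne0$ wherever $0<X<X_e$. At a second zero of $\eta$ we would have $\eta'>0$, hence $\zeta<0$ and $\xi<0$. By \eqref{XYZ}, these imply $X<X_e$. Then $\xi<0$ from that point on, so $\zeta<0$ and $\eta'>m\eta$. Thus $Y$ increases without bound, which contradicts $Y\le X<X_e$.

By connectedness, some $\mu\ge2m$ lies in neither set. At a zero of $P$ we have $\eta<0$. So for this $\mu$ the function $P$ is positive everywhere, and $\eta$ has at most one zero. Since $-r^2P'$ is increasing and $\Phi$ is decreasing, $X\ge Y\ge Z\ge X^p/3$. The orbit is therefore bounded and $Y$ has a limit. By \eqref{XYZ}, the orbit converges to an equilibrium.

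Suppose that $X\to X_e$. Changing the sign of $(\xi,\eta,\zeta)$ if necessary, we have $\eta>0$ for large $s$. Since $\eta\to0$, we have $\zeta>0$ at arbitrarily large points. At such a point $\xi>0$ by \eqref{sign}, and by \eqref{xyz} all three components then stay positive. Normalized translates converge, along a subsequence, to a nonzero solution of \eqref{xyz} with $X=X_e$ that is nonnegative on all of $\R$. The values of such solutions, together with zero, form a closed convex invariant cone in the positive octant. By Brouwer's theorem, applied to a resolvent, this cone contains an eigenvector. Write its eigenvalue as $m-\sigma$. Then
\[
(\mu-\sigma)\xi=\mu\eta,\qquad\sigma\eta=\zeta,\qquad(1-\sigma)\zeta=pX_e^{p-1}\xi .
\]
All components must be positive, so $0<\sigma<\min\{1,\mu\}$ and
\[
\frac\mu4>(\mu-\sigma)\sigma(1-\sigma)=pm(1-m)(\mu-m)>\frac\mu2,
\]
which is impossible.

So the orbit converges to the origin. This equilibrium is hyperbolic, and its stable eigenvalues $m-1$ and $m-\mu$ are at most $-m$. Hence $\Phi=O(r^{-2m+\varepsilon})$ for every $\varepsilon>0$. As $2mp>4$, this gives the bound on $\Phi^p$. The bounds on $P$ follow from $P=(-\Delta)^{-1}\Phi^p$.
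\end{proof}

\begin{lemma}\label{A2}
Let $M_\vartheta$, $\vartheta\in\R$, be an analytic family of bounded operators on a real Banach space. Assume that $\|M_0\|<1$, that $M_\vartheta-M_0$ is compact, and that the spectral radius satisfies $r(M_1)>1$. Then, for some $\vartheta\in(0,1]$, $r(M_\vartheta)>1$ and $M_\vartheta$ has no spectrum on the unit circle.
\end{lemma}

\begin{proof}
The spectrum in $\{|z|>\|M_0\|\}$ consists of isolated eigenvalues of finite multiplicity, which vary continuously with $\vartheta$. Let $\vartheta_1=\inf\{\vartheta\ge0:r(M_\vartheta)>1\}\in(0,1)$. Near any $\vartheta_0$, let $z_i(\vartheta)$ be the eigenvalues outside a circle $|z|=\rho\in(\|M_0\|,1)$ that misses the spectrum of $M_{\vartheta_0}$. The symmetric function $d(\vartheta)=\prod_{i,j}(1-z_iz_j)$ is analytic. The spectrum is invariant under conjugation, so $d(\vartheta)=0$ if $M_\vartheta$ has spectrum on the unit circle. The converse holds for $\vartheta\in[0,\vartheta_1]$, where all $|z_i|\le1$.

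Consider the set of $\vartheta\in[0,\vartheta_1]$ for which $M_\vartheta$ has spectrum on the unit circle. By the above, its accumulation points form an open and closed subset of $[0,\vartheta_1]$. This subset does not contain $0$, so it is empty. Thus $d\not\equiv0$ near $\vartheta_1$. Any $\vartheta>\vartheta_1$ close enough to $\vartheta_1$ with $r(M_\vartheta)>1$ has the required properties.
\end{proof}

The last lemma is a simple case of the method of covering relations \cite{ZG}.

\begin{lemma}\label{A3}
Let $B$ be the open ball of radius $r$ about the origin in a finite dimensional normed space $\mathcal U$, and let $T$ be linear with $\|T\xi\|\ge4\|\xi\|$. Let $X_0,\dots,X_l:\overline B\to\mathcal U$ be continuous, with $X_0(\xi)=\xi$. Assume that, for $j<l$,
\[
\|X_{j+1}(\xi)-TX_j(\xi)\|\le r\quad\text{whenever }X_0(\xi),\dots,X_j(\xi)\in\overline B .
\]
Then $B\subset X_l(B)$.
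\end{lemma}

\begin{proof}
Let $O_j=\{\xi\in B:X_0(\xi),\dots,X_j(\xi)\in B\}$. On $\overline O_j$ we have $\|X_i\|\le r/2$ for $i<j$. Hence $\|X_j\|=r$ on $\partial O_j$, and the segment from $TX_j$ to $X_{j+1}$ avoids zero there. By excision and homotopy invariance of the Brouwer degree,
\[
\deg(X_{j+1},O_{j+1},0)=\deg(X_{j+1},O_j,0)=\pm\deg(X_j,O_j,0).
\]
Therefore $\deg(X_l,O_l,\eta)=\deg(X_l,O_l,0)=\pm1$ for every $\eta\in B$.
\end{proof}

\end{document}
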